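\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mt}{\mu_{\mathrm{tot}}}
\newcommand{\Exp}{\mathrm{Exp}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}

\title{Joint Many-Server and Heavy-Traffic Scaling of\\ Redundancy Systems with Sparse Assignment Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

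\begin{document}
\maketitle

\begin{abstract}
A redundancy system with assignment constraints and a fixed number of servers behaves in heavy traffic like one pooled server. We determine what becomes of this property when the number of servers $N$ is large and each job can use only a bounded number of them. For sparse systems with boundedly many classes of equivalent servers, we find the mean sojourn time up to constant factors, uniformly in $N$ and in the load $\rho$. It is of order $\log\frac{1}{1-\rho}+\frac{1}{(1-\rho)N_\rho}$, where the effective pool size $N_\rho$ is read off from the volume growth of the compatibility graph. Above dimension two we also identify the leading constant. For example, a three-dimensional torus asymptotically matches power-of-two sampling from all servers. Complete resource pooling occurs if and only if $(1-\rho)(N\log N+\sqrt N\cdot\text{diameter})\to0$. For balanced pairwise constraints without any symmetry, the loss relative to pooling is determined by the cover time of the graph.
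\end{abstract}

\noindent\textbf{Keywords:} assignment constraints, redundancy scheduling, sparse graphs, many-server regime, heavy traffic, resource pooling, state space collapse, log-concavity.

\section{Introduction}

In a large service system a job can usually be handled by only a few of the servers. A file is stored on three machines out of thousands, and a passenger can only be collected by a driver from a neighboring district. As such a system grows, the number of options per job stays the same. Spare capacity in one place can then relieve congestion elsewhere only through long chains of overlapping options. How much pooling do these chains provide?

Cardinaels, Borst and van Leeuwaarden~\cite{CBL} answered this question for redundancy scheduling with a fixed number of servers $N$. If there are no local bottlenecks, then as the load $\rho$ tends to one the system behaves like a single server with the aggregate speed, whatever the compatibility graph. This limit does not tell how close to one the load must be, or what happens before that point. In a large system it therefore cannot separate good graphs from bad ones. Many-server asymptotics, convergence rates and joint scalings are all raised as open directions in~\cite{CBL}. The present paper gives sharp results for all combinations of system size and high load.

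\paragraph{Related literature.}
Product-form distributions for arbitrary compatibility graphs are due to Gardner et al.~\cite{G16} for the cancel-on-completion (c.o.c.) mechanism, and to Adan and Weiss~\cite{AW} for a model equivalent to the cancel-on-start (c.o.s.) mechanism; see~\cite{GR} for an overview. The heavy-traffic analysis of~\cite{CBL} was extended to several bottlenecks in~\cite{CBL24}, still for fixed $N$. Large systems are well understood when each job samples $d$ servers uniformly from the whole system~\cite{G17,BCM}, and the many-server delay then grows like $\log\frac1{1-\rho}$~\cite{HVH}. Bonald et al.~\cite{BCM} give a recursion for the mean delay that runs in polynomial time for special structures such as lines, but in exponential time in general.

Results stating that constrained systems match fully flexible ones in the many-server limit require degrees that grow with $N$~\cite{RM,WZS,TX}. For bounded degrees there are simulations and approximations~\cite{Turner,Gast}, comparisons for four servers and in light traffic~\cite{CBL22}, and lower bounds~\cite{GF}. These all indicate that local choice is inferior to uniform sampling.

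\paragraph{Main contributions.}
Theorems~\ref{th:order}--\ref{th:pool} below concern sparse systems whose servers fall into boundedly many symmetry classes. Speeds and arrival rates may be heterogeneous, and both mechanisms are covered.

Theorem~\ref{th:order} gives the mean sojourn time of every job type up to constants that depend on neither $N$ nor $\rho$. The graph enters only through the sizes of its balls. In the many-server limit the delay is of order $(1-\rho)^{-1/3}$ on chain-like graphs, and of order $\log\frac1{1-\rho}$ as soon as the graph is at least two-dimensional.

Theorem~\ref{th:exact} gives exact asymptotics above dimension two. The coefficient of the logarithm is the reciprocal of the slack in the local stability conditions. For pairs of neighbors in a vertex-transitive graph of this kind, the delay agrees to leading order with that of uniform power-of-two sampling. The disadvantage of local choice thus disappears at high load, although the degrees remain bounded.

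Theorem~\ref{th:pool} gives a necessary and sufficient condition on $N$, $\rho$ and the graph for the pooled limit of~\cite{CBL} to be valid. Theorem~\ref{th:cover} dispenses with symmetry when jobs have at most two options and loads are balanced. It determines the first correction to the pooled limit in terms of the cover time.

The proofs rewrite the product form as a log-concave density with one coordinate per server. This density describes a random surface over the graph, pressed against a floor with a force proportional to $1-\rho$. The delay is the height of the surface.

\paragraph{Organization of the paper.}
Section~\ref{sec:model} contains the model and the results that we use from the literature. The main results are stated and discussed in Section~\ref{sec:main} and proved in Section~\ref{sec:proofs}, except for Theorem~\ref{th:cover}, which is proved in the appendix. Section~\ref{sec:outlook} lists open problems.

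\section{Model description and preliminaries}\label{sec:model}

\subsection{Model description}
The model is that of~\cite{CBL}. There are $N\ge2$ servers with speeds $\mu_1,\dots,\mu_N$ and a collection $\mathcal S$ of job types, each a non-empty set of servers. Type-$S$ jobs arrive in a Poisson stream of rate $\lambda_S>0$ and place a replica at every server in $S$. Replica sizes are independent unit exponentials, and each server works in order of arrival. Under c.o.c., a job leaves when its first replica finishes. Under c.o.s., the other replicas are removed when one starts service, and a job that finds several compatible servers idle takes the one that has been idle longest.

Write $\mt=\sum_n\mu_n$, $\lambda_{\rm tot}=\sum_S\lambda_S$, $p_S=\lambda_S/\lambda_{\rm tot}$, $\rho=\lambda_{\rm tot}/\mt$ and $\eps=1-\rho$. The system is stable if and only if $\sum_{S\subseteq U}\lambda_S<\sum_{n\in U}\mu_n$ for all non-empty sets $U$ of servers. In stationarity, $V_S$ is the sojourn time of a type-$S$ job, $Q_S$ is the number of type-$S$ jobs, $\tilde Q_S$ is the number of those that are waiting, and $Q=\sum_SQ_S$.

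The \emph{server graph} $G$, with edge set $E$, joins two servers if they share a job type. Let $B(n,r)$ be the ball of radius $r$ around $n$, let $b(r)=\max_n|B(n,r)|$, and let $\partial U$ be the set of edges with exactly one endpoint in $U$. We fix an integer $D\ge2$.

\begin{assumption}[Sparsity and uniform local stability]\label{as:1}
The graph $G$ is connected, $\rho<1$, $|S|\le D$ for all $S\in\mathcal S$, and $1/D\le\mu_n\le D$ for all $n$. There are numbers $x_{Sn}\ge1/D$, for $S\in\mathcal S$ and $n\in S$, such that
\[
\sum_{n\in S}x_{Sn}=\lambda_S\quad\text{for all }S,\qquad\sum_{S\ni n}x_{Sn}=\rho\mu_n\quad\text{for all }n.
\]
\end{assumption}

In words, some static routing equalizes the loads and uses every compatible pair at a non-negligible rate. The scheduler does not know this routing. Assumption~\ref{as:1} implies that the system is stable, that $\rho\ge D^{-2}$, that $\lambda_S\le D^2$, and that each server belongs to at most $D^2$ types.

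\begin{assumption}[Boundedly many server classes]\label{as:2}
The group of permutations of the servers that preserve the speeds, the job types and the arrival rates has at most $D$ orbits.
\end{assumption}

\begin{remark}\label{rem:fixed}
The assumptions cover the circular constraints simulated in~\cite{CBL}, locally stable periodic patterns on tori of any dimension, and the edges of any connected vertex-transitive graph of bounded degree. For $\rho\in[1/2,1)$ they also cover every fixed system that satisfies the local stability conditions of~\cite{CBL}, namely $\mt\sum_{S\subseteq U}p_S<\sum_{n\in U}\mu_n$ for all non-empty proper $U$. Indeed, these strict inequalities force $G$ to be connected. They also allow one to send a small amount along each compatible pair and to route the remainder by Hall's theorem. One then takes $D\ge N$ large enough.
\end{remark}

Throughout, $c$ and $C$ denote positive constants that depend only on $D$ and may change from line to line, and $x\asymp y$ means $cy\le x\le Cy$.

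\subsection{Further related literature}
For types of size two, the density in Proposition~\ref{pr:rep} below is a continuous solid-on-solid model above a wall. The exponent $1/3$ is well known for one-dimensional interfaces of this kind~\cite{HV}. Without the wall, the symmetric model is a mixture of Gaussian free fields~\cite{BS,ArW,Sellke}, which we use in the appendix. Larger types give interactions that are neither even nor strictly convex. Our treatment of them uses the $L^2$ duality method in the form given in~\cite{CFM}; related bounds for degenerate convex pair potentials appear in~\cite{MP,Dario}. A connection with the Gaussian free field has also been proposed for two-choice allocation of balls on graphs~\cite{PTW}; see~\cite{BF,Oke}.

We rely on two substantial external results. The first is the Kannan--Lov\'asz--Simonovits inequality, proved recently in~\cite[Theorem~1.1]{BKL}; see also~\cite{BK}.

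\begin{fact}\label{f:kls}
There is an absolute constant $C_{\rm KLS}\ge1$ such that, for every log-concave random vector $Y$ and locally Lipschitz function $g$,
\[
\Var g(Y)\le C_{\rm KLS}\,\|\Cov Y\|_{\rm op}\,\E|\nabla g(Y)|^2 .
\]
\end{fact}

The second is the linear case of the theorem of Tessera and Tointon on the persistence of polynomial growth~\cite{TT21,TT24}.

\begin{fact}\label{f:tt}
There are absolute constants $c_*,C_*>0$ with the following property. Let $v(r)$ be the size of a ball of radius $r$ in a finite connected vertex-transitive graph. If $v(\ell)\le c_*\ell^2$ for some integer $\ell\ge1$, then $v(s)\le C_*(s/\ell)v(\ell)$ for all $s\ge\ell$.
\end{fact}

We also use the following standard facts~\cite{BGVV}. Linear images of log-concave vectors are log-concave. A real log-concave variable has exponential tails on the scale of its standard deviation. The first and second moments of a seminorm of a log-concave vector are comparable (Borell). A Poincar\'e inequality implies exponential concentration of Lipschitz functions (Gromov--Milman).

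\subsection{Product-form distributions}
Under c.o.s., list the types $c_1,\dots,c_q$ of the waiting jobs, oldest first, and the idle servers $u_1,\dots,u_k$, longest idle first. No $c_i$ contains an idle server. The stationary probability of this state is proportional to
\begin{equation}\label{eq:pf}
\prod_{i=1}^q\frac{\lambda_{c_i}}{\mu(c_1,\dots,c_i)}\;\prod_{l=1}^k\frac{\mu_{u_l}}{\lambda(u_1,\dots,u_l)},
\end{equation}
where $\mu(c_1,\dots,c_i)$ is the total speed of the servers in $c_1\cup\dots\cup c_i$, and $\lambda(u_1,\dots,u_l)$ is the total arrival rate of the types that meet $\{u_1,\dots,u_l\}$~\cite{AW,GR}. Under c.o.c.\ one lists all jobs present, and only the first product appears~\cite{G16}.

\section{Main results}\label{sec:main}

\subsection{Delay for arbitrary size and load}

\begin{definition}[Effective pool size]
Let $r_\rho$ be the smallest integer $r\ge1$ with $r^2b(r)\ge(1-\rho)^{-2}$. The effective pool size is $N_\rho=b(r_\rho)$.
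\end{definition}

\begin{theorem}\label{th:order}
Under Assumptions~\ref{as:1} and~\ref{as:2}, for both mechanisms and every type $S$,
\[
\E V_S\asymp\log\frac1{1-\rho}+\frac1{(1-\rho)N_\rho}.
\]
\end{theorem}

The second term is the order of the delay in a pool of $N_\rho$ servers. To identify the coefficient of the first term, define
\[
\gamma(U)=\mt\sum_{S:\,S\cap U\ne\emptyset}p_S-\sum_{n\in U}\mu_n,\qquad\gamma=\min_{1\le|U|\le N/2}\gamma(U).
\]
The number $\gamma(U)$ is the slack in the local stability condition for the complement of $U$. By Assumption~\ref{as:1}, $\rho\gamma(U)$ is the sum of $x_{Sn}$ over the types $S$ that meet $U$ and the servers $n\in S\setminus U$. Hence
\begin{equation}\label{eq:gamma}
\gamma(U)\asymp|\partial U|\qquad\text{and}\qquad\gamma\asymp1 .
\end{equation}

\begin{theorem}\label{th:exact}
Consider systems that satisfy Assumptions~\ref{as:1} and~\ref{as:2} with the same $D$, and for which
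\begin{equation}\label{eq:dim}
b(r)\ge r^{2+1/D}/D\qquad\text{for all integers }1\le r\le\diam G .
\end{equation}
If $N\to\infty$ and $\rho\to1$, at arbitrary relative rates, then for both mechanisms and uniformly in $S$,
\[
\E V_S=\frac1{(1-\rho)\mt}+\frac{1+o(1)}{\gamma}\,\log\min\Big\{N,\frac1{1-\rho}\Big\}.
\]
\end{theorem}

\subsection{The threshold for complete resource pooling}

\begin{theorem}\label{th:pool}
Consider a sequence of systems that satisfy Assumptions~\ref{as:1} and~\ref{as:2} with the same $D$, under either mechanism. If
\begin{equation}\label{eq:thr}
(1-\rho)\big(N\log N+\sqrt N\diam G\big)\to0,
\end{equation}
then
\[
(1-\rho)Q\xrightarrow{d}\Exp(1),\qquad\max_{S\in\mathcal S}\Big|\frac{Q_S}{p_SQ}-1\Big|\xrightarrow{d}0,\qquad(1-\rho)\mt V_S\xrightarrow{d}\Exp(1),
\]
the last for every sequence of types. Conversely, if $N\to\infty$ and $(1-\rho)\mt V_S\xrightarrow{d}\Exp(1)$ for some sequence of types, then~\eqref{eq:thr} holds.
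\end{theorem}

By Remark~\ref{rem:fixed}, the case of fixed $N$ is Theorem~1 of~\cite{CBL}. The next result needs no symmetry. Let $t_{\rm cov}$ be the expected time for simple random walk on $G$ to visit all vertices, from the worst starting point.

\begin{theorem}\label{th:cover}
Suppose that all types have size at most two and that Assumption~\ref{as:1} holds with $x_{Sn}=\lambda_S/|S|$. Let $\Theta=N\log N+\sqrt{Nt_{\rm cov}}$. Under c.o.c.,
\[
\E Q\le\frac1{1-\rho}+C\Theta,\qquad\text{and}\qquad\E Q+N-\frac1{1-\rho}\asymp\Theta\quad\text{whenever }(1-\rho)\Theta\le1 .
\]
\end{theorem}

The proofs start from an integral form of~\eqref{eq:pf}. For $w\in\R^N$ define the convex function
\[
\Phi(w)=\sum_n\mu_nw_n^+-\sum_S\lambda_S\min_{n\in S}w_n .
\]
Let $W$ have density proportional to $e^{-\Phi}$, on $\R_+^N$ under c.o.c.\ and on $\R^N$ under c.o.s. Put $M_S=\min_{n\in S}W_n$.

\begin{proposition}\label{pr:rep}
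Consider a stable system in which each server belongs to some type. The vector $(Q_S)$ under c.o.c., and the vector $(\tilde Q_S)$ under c.o.s., have the law of variables that, given $W$, are independent and Poisson with means $\lambda_SM_S^+$. The sojourn time of a type-$S$ job under c.o.c., and its waiting time under c.o.s., have the law of $M_S^+$.
\end{proposition}

Most of the work goes into the following estimate, in which the load does not appear.

\begin{proposition}\label{pr:osc}
Under Assumptions~\ref{as:1} and~\ref{as:2} and the c.o.c.\ mechanism, for every server $n$ and integer $r\ge1$,
\[
\E\max_{m\in B(n,r)}|W_m-W_n|\le C\Big(\log b(r)+\frac r{\sqrt{b(r)}}\Big).
\]
\end{proposition}

\subsection{Examples and discussion}

\paragraph{Examples.}
On a ring, where each type consists of $d\ge2$ consecutive servers, $N_\rho\asymp\min\{N,\eps^{-2/3}\}$. On a torus with equal sides and dimension at least two, $N_\rho\ge c\min\{N,1/\eps\}$. Theorems~\ref{th:order} and~\ref{th:pool} therefore give the following.
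\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
Graph & Order of $\E V_S$ & Complete pooling if and only if\\
\hline
Ring & $1/(N\eps)+\eps^{-1/3}$ & $\eps N^{3/2}\to0$\\
Torus, dimension $\ge2$ & $1/(N\eps)+\log(1/\eps)$ & $\eps N\log N\to0$\\
\hline
\end{tabular}
\end{center}
A long two-dimensional torus of width $k$ interpolates between the two. As its length tends to infinity, the delay is of order $\log(1/\eps)+(k^2\eps)^{-1/3}$.

\paragraph{Comparison with uniform sampling.}
Let the types be the edges of a connected vertex-transitive graph of degree $k$, with equal rates and unit speeds. Then $\gamma(U)=|\partial U|/k$. Such a graph is $k$-edge-connected~\cite[Section~3.3]{GoR}, so $\gamma=1$. Under~\eqref{eq:dim}, Theorem~\ref{th:exact} gives
\[
\E V_S=\frac1{N\eps}+(1+o(1))\log\min\{N,1/\eps\}.
\]
For uniform power-of-two sampling under c.o.c., $\E Q=\sum_{l=2}^N\rho_l/(1-\rho_l)$ with $\rho_l=\rho(l-1)/(N-1)$~\cite{G17,BCM}. By Little's law this yields exactly the same asymptotics.

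\paragraph{Design implications.}
A single long chain suffices for pooling when $N$ is fixed, but it is a poor design for a large system. A planar grid already has the same order of delay as uniform sampling. A cubic grid, with $3N$ types instead of $\binom N2$, also has the same leading constant. On the other hand, no design satisfying our assumptions achieves complete pooling unless the total spare capacity $\mt-\lambda_{\rm tot}$ is $o(1/\log N)$.

\begin{remark}
Under c.o.c., the vector $(Q_S)$ has the same law as under balanced fairness, which is insensitive to the job size distribution~\cite{BCM}. By Little's law, Theorems~\ref{th:order}, \ref{th:exact} and~\ref{th:cover} therefore hold for balanced fairness with general unit-mean job sizes.
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{The integral representation}

\begin{proof}[Proof of Proposition~\ref{pr:rep}]
Let $T_n$ be independent exponentials with rates $\mu_n$, and put $T_S=\min_{n\in S}T_n$. For $t_1>\dots>t_q>t_{q+1}=0$,
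\[
\Pp(T_{c_i}>t_i\text{ for all }i)=\exp\Big(-\sum_{i=1}^q(t_i-t_{i+1})\mu(c_1,\dots,c_i)\Big).
\]
Integrate over the $t_i$, multiply by $\prod_i\lambda_{c_i}z_{c_i}$ with $z_S\in[0,1]$, and sum over $c_1,\dots,c_q$. The left side becomes $\E(\sum_S\lambda_Sz_ST_S)^q/q!$. Summing over $q$ gives
\begin{equation}\label{eq:int}
\sum_{q,\,c}\prod_{i=1}^q\frac{\lambda_{c_i}z_{c_i}}{\mu(c_1,\dots,c_i)}=\prod_n\mu_n\int_{\R_+^N}\exp\Big(-\Phi(w)-\sum_S\lambda_S(1-z_S)\big(\min_Sw\big)^+\Big)dw .
\end{equation}
After normalization, the generating function of $(Q_S)$ is $\E\exp(-\sum_S\lambda_S(1-z_S)M_S^+)$, as claimed.

For c.o.s., take the integral in~\eqref{eq:int} over the region where $w_{u_1}<\dots<w_{u_k}<0$ and the other coordinates are positive. With $w_{u_{k+1}}:=0$, the types that meet $\{u_1,\dots,u_k\}$ contribute $-\sum_l\lambda(u_1,\dots,u_l)(w_{u_{l+1}}-w_{u_l})$ to the exponent. The negative coordinates thus produce the second product in~\eqref{eq:pf}. The positive ones produce~\eqref{eq:int} for the remaining servers and types. Summing over the regions gives the generating function of $(\tilde Q_S)$.

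The last assertion follows from the distributional form of Little's law~\cite{KS}, since jobs of one type keep their order and are not delayed by later arrivals.
\end{proof}

From now on Assumption~\ref{as:1} is in force. Define
\[
H_n=W_n-\min_mW_m,\qquad\omega_S=\max_{n\in S}W_n-M_S,\qquad\kappa_n=\mu_n-\sum_{S\ni n}\lambda_S\Pp(W_n=M_S).
\]
Using the numbers $x_{Sn}$ we can write
\begin{equation}\label{eq:split}
\Phi(W)=\sum_n\mu_n(W_n^+-\rho W_n)+\sum_S\sum_{n\in S}x_{Sn}(W_n-M_S)\ge\eps\sum_n\mu_nW_n^++\frac1D\sum_S\omega_S .
\end{equation}

\begin{lemma}\label{l:basic}
\begin{enumerate}
\item[(i)] Under both mechanisms $\E\Phi(W)=N$, and the conditional density of $W_n$ given the other coordinates is at most $\mu_n$.
\item[(ii)] Under both mechanisms $\sum_n\kappa_n=\eps\mt$ and $\Pp(W_n\le1)\le C\kappa_n$. Under c.o.s., $\kappa_n=\mu_n\Pp(W_n\le0)$.
\item[(iii)] The c.o.c.\ law of $W$ is the c.o.s.\ law conditioned on $\{W\ge0\}$, an event of probability at least $1-CN\eps$. It is stochastically larger than the c.o.s.\ law.
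\item[(iv)] Under c.o.c., $\eps\mt\min_nW_n$ is a unit exponential. For every non-empty set $B$ of servers, $\min_BW$ has a log-concave survival function and $\E\min_BW\le1/\sum_{n\in B}\kappa_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By homogeneity $\int e^{-t\Phi}=t^{-N}\int e^{-\Phi}$; differentiate at $t=1$. Almost everywhere,
\[
\partial_n\Phi=\mu_n\one\{w_n>0\}-\sum_{S\ni n}\lambda_S\one\{w_n=\min_Sw\}\in[-C,\mu_n].
\]
So the conditional density $f$ satisfies $f(x+s)\ge f(x)e^{-\mu_ns}$ for $s\ge0$. Integrating over $s$ gives $f\le\mu_n$.

(ii) Ties have probability zero, which gives the sum. Integration by parts shows that $\E\partial_n\Phi$ equals the density of $W_n$ at $0$ under c.o.c., and equals zero under c.o.s. Thus $\kappa_n$ is that density in the first case and $\mu_n\Pp(W_n\le0)$ in the second. The bound on $\Pp(W_n\le1)$ follows because the log-density of $W_n$ is $C$-Lipschitz on its support.

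(iii) The probability bound follows from (ii). Since $-\Phi$ is supermodular, the FKG inequality~\cite{KR} shows that conditioning on an increasing event makes the law stochastically larger.

(iv) The first claim follows from $\Phi(w+t\one)=\Phi(w)+t\eps\mt$ for $w\ge0$ and $t\ge0$. The function $\bar F(t)=\Pp(\min_BW>t)$ is log-concave by Pr\'ekopa's theorem. By (i) and the proof of (ii), $\bar F(t)=1-t\sum_B\kappa_n+o(t)$ as $t\downarrow0$. Hence $\bar F(t)\le\exp(-t\sum_B\kappa_n)$.
\end{proof}

Suppose now that Assumption~\ref{as:2} holds as well. Since $G$ is connected, every server is within distance $D$ of every orbit. Since degrees are bounded, every orbit of servers, edges or types has at least $cN$ elements. For the same reasons, if $O$ is the orbit of $n$,
\begin{equation}\label{eq:balls}
|B(n,r)\cap O|\asymp|B(n,r)|\asymp b(r)\asymp b(r+1).
\end{equation}
The law of $W$ is invariant under the symmetry group. Therefore~\eqref{eq:split} and Lemma~\ref{l:basic} give, for all $S$ and $n$,
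\begin{equation}\label{eq:sym}
\E\omega_S\le C,\qquad\kappa_n\le C\eps,\qquad\Pp(H_n=0)\le C/N,\qquad|\E V_S-\E W_n^+|\le C .
\end{equation}
The last bound follows from the first, because $S$ is within distance $D$ of the orbit of $n$ and a service time has mean at most $D$. Finally, a job is never served at a rate above $D^2$. So $V_S$ stochastically dominates an exponential variable with that rate, and $\E V_S\ge c$.

\subsection{Estimates for the lower bounds}

Both parts of the next lemma compare $W$ with a shifted copy. Part (ii) is an argument of Mermin--Wagner type.

\begin{lemma}\label{l:low}
The following hold under both mechanisms.
\begin{enumerate}
\item[(i)] For every non-empty proper set $U$ of servers and $t\ge0$,
\begin{align*}
\Pp(\min_UW\le t)&\le Ce^{\gamma(U)(t+1)}\sum_{n\in U}\kappa_n,\\
\Pp(\min_UH\le t)&\le Ce^{\gamma(U)(t+1)}\sum_{n\in U}\big(\kappa_n+\Pp(H_n=0)\big).
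\end{align*}
\item[(ii)] Under Assumption~\ref{as:2} there is $c_1=c_1(D)>0$ with the following property. For a server $n$ and an integer $r\ge1$, let
\[
t=c_1\min\Big\{\frac1{\eps b(r)},\frac r{\sqrt{b(r)}}\Big\},\qquad u_m=t\Big(1-\frac{\dist(n,m)}r\Big)^+.
\]
Then the laws of $W$ and $W+u$ are within total variation distance $1/4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $X=\min_UW$ and $y=\min_{U^c}W$. Condition on the coordinates outside $U$ and on $(W_n-X)_{n\in U}$. If $w_n\ge0$ on $U$ and $s\ge0$, then $\Phi(w+s\one_U)\ge\Phi(w)-s\gamma(U)$. The conditional density of $X$ therefore satisfies $f(x+s)\le e^{s\gamma(U)}f(x)$ for $x,s\ge0$. Let $z\ge1$ be determined by the conditioning. Comparing $f$ on $[z,z+t]$ with $f$ on $[z-1,z]$, and using $\gamma(U)\ge c$, we get
\[
\Pp(X\le z+t)\le Ce^{\gamma(U)(t+1)}\Pp(X\le z).
\]
Take $z=1$ for the first bound and $z=\max\{y,1\}$ for the second, noting that $\min_UH=(X-y)^+$. Then apply Lemma~\ref{l:basic}(ii).

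(ii) The relative entropy of the law of $W+u$ with respect to that of $W$ is $\E[\Phi(W+u)-\Phi(W)]$. If $i$ attains $\min_Sw$, then
\[
\min_S(w+u)\ge w_i+u_i-\sum_{\{j,k\}\subseteq S}|u_j-u_k|\,\one\{|w_j-w_k|\le|u_j-u_k|\}.
\]
The density of $W_j-W_k$ is at most $D$ by Lemma~\ref{l:basic}(i). So the relative entropy is at most
\[
\sum_m\kappa_mu_m+C\sum_{\{j,k\}\in E}(u_j-u_k)^2\le C\big(\eps tb(r)+t^2b(r)/r^2\big)\le C(c_1+c_1^2).
\]
Pinsker's inequality completes the proof.
\end{proof}

Integrating the bounds in (i) and using~\eqref{eq:sym}, we obtain under Assumption~\ref{as:2}, for $n\in U$ and $|U|\le C$,
\begin{equation}\label{eq:loglow}
\E W_n^+\ge\frac{\log(1/\eps)}{\gamma(U)}-C,\qquad\E H_n\ge\frac{\log\min\{N,1/\eps\}}{\gamma(U)}-C .
\end{equation}

\subsection{Fluctuation bounds}

This subsection and the next concern the c.o.c.\ mechanism. For each edge $e=\{i,j\}$ fix an orientation and a type $S(e)\supseteq e$. Write $\xi_e=W_i-W_j$ and $\omega_e=\omega_{S(e)}$, so that $|\xi_e|\le\omega_e$.

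\begin{lemma}\label{l:var}
Let the types and arrival rates be as in Assumption~\ref{as:1}, and replace the speeds by any numbers in $(0,2D]$ for which the system is stable. Suppose that $F\subseteq E$ and $\E\omega_e\le K$ for all $e\in F$. Then for all real $\theta_e$,
\[
\Var\sum_{e\in F}\theta_e\xi_e\le C_K\sum_{e\in F}\theta_e^2,
\]
where $C_K$ depends only on $K$ and $D$.
\end{lemma}

The function $\Phi$ has curvature only where two servers tie for a minimum. From most configurations such a tie can be reached at bounded cost by moving two coordinates. Fact~\ref{f:kls} is used to absorb the remaining configurations.

\begin{proof}
\emph{Step 1: Smoothing.} Put $\eta=1/(16C_{\rm KLS})$. By Markov's inequality and the density bound in Lemma~\ref{l:basic}(i), whose proof applies to any speeds, there is $R=R(K,D)\ge1$ such that the events
\[
\mathcal G_e=\{\omega_e\le R,\ M_{S(e)}\ge2/R\},\qquad e\in F,
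\]
have probability at least $1-\eta/2$. For $0<\delta\le1/(2R)$ define a smooth convex function on $\R^N$ by
\[
\Phi_\delta(w)=\sum_n\big(\mu_nw_n+e^{-w_n/\delta}\big)+\delta\sum_S\lambda_S\log\sum_{n\in S}e^{-w_n/\delta}.
\]
We have $\Phi_\delta(w)\ge\Phi(w^+)+\sum_n(e^{w_n^-}-1-2Dw_n^-)$, and stability makes $\Phi(w^+)$ at least a positive multiple of $\max_nw_n^+$. By dominated convergence, the law with density proportional to $e^{-\Phi_\delta}$ tends to that of $W$ as $\delta\downarrow0$, in total variation and with second moments. It suffices to prove the bound for this law, uniformly in small $\delta$. We work with it from now on, and may assume that $\Pp(\mathcal G_e^c)\le\eta$ for all $e\in F$.

For $e=\{i,j\}$ and $S=S(e)$, let $a_e=\lambda_S\sigma_i\sigma_j/\delta$, where $\sigma_n=e^{-w_n/\delta}/\sum_{m\in S}e^{-w_m/\delta}$. Differentiating twice gives
\begin{equation}\label{eq:hess}
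\langle\nabla^2\Phi_\delta\,v,v\rangle\ge\sum_{e=\{i,j\}\in F}a_e(v_i-v_j)^2\qquad(v\in\R^N).
\end{equation}

\emph{Step 2: A local inequality.} We claim that for $e=\{i,j\}\in F$ and smooth compactly supported $g$,
\begin{equation}\label{eq:local}
\E[g^2;\mathcal G_e]\le C_K\,\E\big[(\partial_ig)^2+(\partial_jg)^2+a_eg^2\big].
\end{equation}
Fix all coordinates other than $w_i,w_j$. Let $y$ be the minimum of $w$ over $S(e)\setminus e$, with $y=\infty$ if this set is empty. For the integers $k\ge0$ with $k+2/R\le y$, let $I_k=[k+1/R,\;k+1/R+R+2]$. The squares $I_k^2$ cover the section of $\mathcal G_e$, as one sees by taking $k=\lfloor\min_{S(e)}w-2/R\rfloor$. Each point lies in at most $R+3$ of them.

On such a square $|\partial_i\Phi_\delta|$ and $|\partial_j\Phi_\delta|$ are at most $C+R$, so the density varies by a factor of at most $C_K$. The square contains the strip
\[
\Omega=\{(s,t):k+1/R\le s\le k+3/(2R),\ s\le t\le s+\delta\}.
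\]
On $\Omega$ both coordinates are at most $y$, and hence $a_e\ge c/\delta$. For $(s',t')\in I_k^2$ and $(s,t)\in\Omega$,
\[
g(s',t')^2\le3g(s,t)^2+3|I_k|\int_{I_k}\partial_ig(x,t')^2dx+3|I_k|\int_{I_k}\partial_jg(s,x)^2dx .
\]
Average over both points. Since $\Omega$ has area $\delta/(2R)$, this yields
\[
\int_{I_k^2}g^2\le C_K\int_{I_k^2}\big[(\partial_ig)^2+(\partial_jg)^2+a_eg^2\big].
\]
Inserting the density, summing over $k$ and integrating over the other coordinates proves~\eqref{eq:local}.

\emph{Step 3: Bochner's formula.} Let $\Sigma=\Cov W$, $d_e=\one_i-\one_j$, and
\[
A=\sum_{e\in F}d_ed_e^\top+\frac{I}{1+\|\Sigma\|_{\rm op}},\qquad|x|_*^2=\langle x,A^{-1}x\rangle .
\]
Let $\Lambda$ be the operator norm of the covariance matrix of $(\xi_e)_{e\in F}$. This is the quantity to be bounded. We have $\|A^{1/2}\Sigma A^{1/2}\|_{\rm op}=\|\Sigma^{1/2}A\Sigma^{1/2}\|_{\rm op}\le\Lambda+1$. Fact~\ref{f:kls}, applied to $A^{1/2}W$, gives
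\begin{equation}\label{eq:poinc}
\Var g\le C_{\rm KLS}(\Lambda+1)\,\E|\nabla g|_*^2 .
\end{equation}
For $\psi\in C_c^\infty(\R^N)$ put $v=A^{-1}\nabla\psi$, $Y=\langle\nabla\Phi_\delta,v\rangle-\operatorname{div}v$ and $g_e=\langle d_e,v\rangle$. Integration by parts gives $\E Y=0$, $\Cov(\xi_e,Y)=\E g_e$, and Bochner's formula
\[
\E Y^2=\E\tr\big(A^{-1}\nabla^2\psi\,A^{-1}\nabla^2\psi\big)+\E\langle\nabla^2\Phi_\delta\,v,v\rangle .
\]
Since $\nabla g_e=\nabla^2\psi\,A^{-1}d_e$ and $\sum_Fd_ed_e^\top\preceq A$, the trace is at least $\sum_F|\nabla g_e|_*^2$. Together with~\eqref{eq:hess},
\begin{equation}\label{eq:boch}
\sum_{e\in F}\E\big[|\nabla g_e|_*^2+a_eg_e^2\big]\le\E Y^2 .
\end{equation}

\emph{Step 4: Closing the estimate.} From $\Pp(\mathcal G_e)\,\E g_e=\E[g_e;\mathcal G_e]+\E[g_e-\E g_e;\mathcal G_e^c]$ we get
\[
(\E g_e)^2\le8\,\E[g_e^2;\mathcal G_e]+8\eta\Var g_e .
\]
Also $(\partial_ng)^2\le A_{nn}|\nabla g|_*^2\le C|\nabla g|_*^2$. Summing over $e$ and using~\eqref{eq:local}, \eqref{eq:poinc} and~\eqref{eq:boch},
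\[
\sum_{e\in F}\Cov(\xi_e,Y)^2\le\Big(C_K+\frac{\Lambda+1}2\Big)\E Y^2 .
\]
The variables $Y$ obtained in this way are dense among the mean-zero functions in $L^2$ (see~\cite{CFM}, in the coordinates $A^{1/2}w$). So the inequality holds for $Y=\sum_F\theta_e(\xi_e-\E\xi_e)$, where $\theta$ is a unit top eigenvector of the covariance matrix. It then reads $\Lambda^2\le(C_K+(\Lambda+1)/2)\Lambda$, so that $\Lambda\le2C_K+1$.
\end{proof}

Lemma~\ref{l:var} yields only exponential tails, which would lose a factor $\sqrt{\log b(r)}$ in dimension two. We obtain Gaussian tails in a sufficient range by applying it to systems with perturbed speeds. Let $L$ be the Laplacian of $G$ and let $\hat W=W-\E W$. For $f\perp\one$ we have $\langle f,W\rangle=\sum_e\theta_e\xi_e$ with $\theta_e=\langle d_e,L^{-1}f\rangle$. Define
\[
\alpha(f)=\|\theta\|_2=\langle f,L^{-1}f\rangle^{1/2},\qquad\beta(f)=\|\theta\|_\infty\le\alpha(f).
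\]

\begin{lemma}\label{l:max}
Let Assumption~\ref{as:2} hold, let $k\ge2$, and let $f_1,\dots,f_k\perp\one$ satisfy $\alpha(f_i)\le\alpha$ and $\beta(f_i)\le\beta$. Then
\[
\E\max_i|\langle f_i,\hat W\rangle|\le C\big(\alpha\sqrt{\log k}+\alpha^{3/4}\beta^{1/4}\log k\big).
\]
In particular, the left side is at most $C\alpha\log k$.
\end{lemma}

\begin{proof}
We first show that there is $c_2=c_2(D)>0$ such that, for $X=\sum_e\theta_e\xi_e$ and $T\ge1$,
\begin{equation}\label{eq:mgf}
\|\theta\|_2\le T\ \text{ and }\ \|\theta\|_\infty\le c_2T^{-3}\quad\Longrightarrow\quad\log\E e^{X-\E X}\le CT^2 .
\end{equation}
For $t\in[0,1]$ let $\Pp_t$ be the law of $W$ reweighted by $e^{tX}$. Subtracting $tX$ from $\Phi$ only changes the speeds. For small $c_2$ the new speeds lie in $(0,2D]$ and $|X|\le\frac1{2D}\sum_S\omega_S$. Evaluating~\eqref{eq:split} at indicator vectors then shows that the new system is stable. So Lemma~\ref{l:var} applies to $\Pp_t$. The relative entropy of $\Pp_t$ with respect to $\Pp$ is $\mathcal H(t)=\int_0^ts\Var_s(X)\,ds$.

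By~\eqref{eq:sym} there is $K=K(D)$ with $\E\omega_e\le K$ for all $e$. Fix $t$, let $\mathcal B=\{e:\E_t\omega_e>2K\}$, and put $Z=\sum_{e\in\mathcal B}\omega_e$. Under $\Pp$, the log-concave vector $\xi$ has covariance at most $CI$ by Lemma~\ref{l:var}. Moreover, $Z$ is a $C|\mathcal B|^{1/2}$-Lipschitz function of $\xi$, because $\omega_e=\max_{e'\subseteq S(e)}|\xi_{e'}|$. If $\mathcal B$ is non-empty, Fact~\ref{f:kls} thus gives $\E\exp(c(Z-\E Z)/|\mathcal B|^{1/2})\le2$. By the entropy inequality,
\[
\E_tZ-\E Z\le C|\mathcal B|^{1/2}(1+\mathcal H(t)).
\]
Since $\E_tZ\ge2K|\mathcal B|\ge2\E Z$, it follows that $\E_tZ\le C(1+\mathcal H(t))^2$.

Apply Lemma~\ref{l:var} under $\Pp_t$ to the edges outside $\mathcal B$. For $e\in\mathcal B$ use $\Var_t(\xi_e)^{1/2}\le C\E_t|\xi_e|\le C\E_t\omega_e$, which holds by log-concavity. The triangle inequality gives a constant $C_2=C_2(D)$ with
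\[
\Var_t(X)^{1/2}\le C_2T+C_2\|\theta\|_\infty(1+\mathcal H(t))^2 .
\]
Take $c_2\le(1+4C_2^2)^{-2}$. As long as $\mathcal H(t)\le4C_2^2T^2$, the right side is at most $2C_2T$, and therefore $\mathcal H(t)\le2C_2^2T^2$. By continuity these bounds hold on all of $[0,1]$. Since $\log\E e^{X-\E X}=\int_0^1(1-t)\Var_t(X)\,dt$, this proves~\eqref{eq:mgf}.

We may assume $0<\beta\le\alpha$. For $0<s\le c\alpha^{-3/4}\beta^{-1/4}$, we can apply~\eqref{eq:mgf} to $\pm s\langle f_i,W\rangle$ with $T=\max\{1,s\alpha\}$. The expected maximum is then at most $(\log2k+C+Cs^2\alpha^2)/s$. Take $s=\min\{\sqrt{\log k}/\alpha,\ c\alpha^{-3/4}\beta^{-1/4}\}$.
\end{proof}

\subsection{Oscillation on a ball}

Assumption~\ref{as:2} is in force in this subsection, and all radii are positive integers. Part (iii) of the next lemma adapts the spectral embedding argument of Lyons and Oveis Gharan~\cite{LOG}.

\begin{lemma}\label{l:geo}
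There are constants $c_0,a\in(0,1)$, depending only on $D$, such that the following hold.
\begin{enumerate}
\item[(i)] If $s\le s'\le\diam G$, then $b(s')\ge c(s'/s)b(s)$.
\item[(ii)] If $b(\ell)\le c_0\ell^2$, then $b(s)\le C(s/\ell)b(\ell)$ for all $s\ge\ell$.
\item[(iii)] Let $\Pi_s$ be the spectral projection of $L$ for the interval $(0,a/s^2]$. Then $\Pi_s=0$ for $s\ge\diam G$, and for all servers $m,m'$,
\[
|\Pi_s\one_m|^2\le\frac C{b(s)},\qquad|\Pi_s(\one_m-\one_{m'})|^2\le\frac{C\dist(m,m')^2}{s^2b(s)} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Along a geodesic of length $s'$ one can center at least $s'/(4s)$ disjoint balls of radius $s$, all within distance $s'$ of its starting point. Now use~\eqref{eq:balls}.

(ii) Take one orbit and join two of its servers if their distance in $G$ is at most $2D+1$. The resulting graph is connected and vertex-transitive. By~\eqref{eq:balls}, its ball sizes satisfy $cb(r)\le v(r)\le b((2D+1)r)$. For small $c_0$, the integer $\ell'=\lfloor\ell/(2D+1)\rfloor$ is positive and $v(\ell')\le b(\ell)\le c_*\ell'^2$. Apply Fact~\ref{f:tt}.

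(iii) Let $\nu=\max_m|\Pi_s\one_m|^2$, attained at $n$. Then $\sum_e|\Pi_sd_e|^2=\tr(L\Pi_s)\le aN\nu/s^2$. The summand is constant on orbits of edges, which have size at least $cN$. So for small $a$, $|\Pi_sd_e|\le\sqrt\nu/(2s)$ for every edge. It follows that $\Pi_s(n,m)=\langle\Pi_s\one_n,\Pi_s\one_m\rangle\ge\nu/2$ for $m\in B(n,s)$. Therefore
\[
\nu=\sum_m\Pi_s(n,m)^2\ge|B(n,s)|\,\nu^2/4,
\]
which gives both bounds. If $s\ge\diam G$, then $0=\sum_m\Pi_s(n,m)\ge N\nu/2$, so $\nu=0$.
\end{proof}

Put $\Delta_k=\Pi_{2^k}-\Pi_{2^{k+1}}$ and $\tau_k=4^k/b(2^k)$ for $k\ge0$. On the range of $\Delta_k$ the operator $L^{-1}$ has norm at most $C4^k$. Also $\langle d_e,L^{-1}\Delta_k\one_m\rangle=\langle\Pi_{2^k}d_e,L^{-1}\Delta_k\one_m\rangle$. Lemma~\ref{l:geo}(iii) thus gives
\begin{gather}
\alpha(\Delta_k\one_m)^2\le C\tau_k,\qquad\beta(\Delta_k\one_m)\le C2^{-k}\tau_k,\label{eq:block}\\
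\alpha(\Delta_k(\one_m-\one_{m'}))^2\le C\tau_k\min\{1,4^{-k}\dist(m,m')^2\}.\label{eq:incr}
\end{gather}
Note that $\alpha^2$ is additive over different blocks $\Delta_k$.

\begin{proof}[Proof of Proposition~\ref{pr:osc}]
We may assume $r\le\diam G$, and by~\eqref{eq:sym} we may replace $W$ by $\hat W$. Write $B=B(n,r)$ and $\chi=\log b(r)\ge\log(r+1)$. Let $k_1$ be the smallest $k\ge0$ for which $2^k\ge r$ or $b(2^k)\le c_04^k$, and put $\ell=2^{k_1}$. Then $k_1\le C\chi$. Moreover $\tau_k\le4/c_0$ for all $k\le k_1$, because $\tau_0\le1$ and $\tau_{k+1}\le4\tau_k$. With $J$ the projection onto constants,
\[
\hat W=J\hat W+(I-J-\Pi_1)\hat W+\sum_{k<k_1}\Delta_k\hat W+\Pi_\ell\hat W .
\]
The first term does not oscillate. The coordinates of the second term have $\alpha\le C$, so by Lemma~\ref{l:max} it contributes at most $C\chi$.

\emph{Intermediate frequencies.} Group the indices $k<k_1$ according to $2^j\le k+1<2^{j+1}$. By~\eqref{eq:block}, the coordinates of the $j$th group have $\alpha\le C2^{j/2}$ and $\beta\le C2^{-2^j}$. By Lemma~\ref{l:max}, the third term contributes at most
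\[
C\sum_{j:\,2^j\le k_1}\big(2^{j/2}\sqrt\chi+2^{3j/8}\,2^{-2^j/4}\chi\big)\le C\chi .
\]

\emph{Low frequencies.} By Lemma~\ref{l:geo}(i), $\tau_k\le C2^k/\ell$ whenever $\ell\le2^k<\diam G$, and later blocks vanish. Summing~\eqref{eq:incr} gives
\begin{equation}\label{eq:bm}
\alpha(\Pi_\ell(\one_m-\one_{m'}))^2\le C\dist(m,m')/\ell .
\end{equation}
If $\ell\ge r$, the last term therefore contributes at most $C\chi$, and we are done.

Otherwise $b(\ell)\le c_0\ell^2$. For each $s_i=2^i\ell\le r$, let $\mathcal N_i$ be a maximal subset of $B$ with pairwise distances greater than $2s_i$. By Lemma~\ref{l:geo}(i) and (ii), $|\mathcal N_i|\le Cb(2r)/b(s_i)\le Cr/s_i$. Link each point of $B$ to a nearest point of $\mathcal N_0$, each point of $\mathcal N_i$ to a nearest point of $\mathcal N_{i+1}$, and each point of the last net to $n$. The links from $B$ have length at most $2\ell$, and those from $\mathcal N_i$ have length at most $4s_i$. By~\eqref{eq:bm} and Lemma~\ref{l:max}, the last term contributes at most
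\[
C\chi+C\sum_{i:\,s_i\le r}\sqrt{s_i/\ell}\,\log(Cr/s_i)\le C\chi+C\sqrt{r/\ell}.
\]
Finally $b(r)\le C(r/\ell)b(\ell)\le Cr\ell$, so $r/\ell\le Cr^2/b(r)$.
\end{proof}

\subsection{Proofs of Theorems~\ref{th:order}--\ref{th:pool}}

\begin{proof}[Proof of Theorem~\ref{th:order}]
Put $r=r_\rho$. By minimality and~\eqref{eq:balls}, $\eps^{-2}\le r^2N_\rho\le C\eps^{-2}$. Note that $\log(1/\eps)\ge c$, because $\rho\ge D^{-2}$.

\emph{Upper bound.} By Lemma~\ref{l:basic}(iii) and~\eqref{eq:sym}, it suffices to bound $\E W_n$ for one server $n$ under c.o.c. By Lemma~\ref{l:basic}(ii) we can choose $n$ with $\kappa_n\ge\eps/D$. By symmetry and~\eqref{eq:balls}, the $\kappa_m$ with $m\in B(n,r)$ sum to at least $c\eps N_\rho$. Lemma~\ref{l:basic}(iv) and Proposition~\ref{pr:osc} give
\[
\E W_n\le C\Big(\frac1{\eps N_\rho}+\log N_\rho+\frac r{\sqrt{N_\rho}}\Big)\le C\Big(\frac1{\eps N_\rho}+\log\frac1\eps\Big).
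\]

\emph{Lower bound.} Since $\E V_S\ge c$, additive constants are harmless. We may also assume that $\eps$ is so small that $\Pp(W_n\ge0)\ge3/4$. By~\eqref{eq:loglow} with $U=\{n\}$, $\E W_n^+\ge c\log(1/\eps)-C$. In Lemma~\ref{l:low}(ii) we have $t=c_1/(\eps N_\rho)$, and
\[
\Pp(W_n\ge t)\ge\Pp(W_n+t\ge t)-1/4\ge1/2 .
\]
So $\E W_n^+\ge c/(\eps N_\rho)$. Now use~\eqref{eq:sym}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
For a non-empty set $U$ let $f_U=\one_U/|U|-\one/N$. Let $s$ be a power of two, and split $f_U$ into $\Pi_sf_U$ and the rest. By~\eqref{eq:block} and~\eqref{eq:dim},
\[
\alpha(f_U)^2\le\frac{Cs^2}{|U|}+C\sum_{k:\,s\le2^k<\diam G}\tau_k\le\frac{Cs^2}{|U|}+Cs^{-1/D}.
\]
Taking $s\asymp|U|^{1/3}$ gives
\begin{equation}\label{eq:cap}
\alpha(f_U)\le C|U|^{-c}.
\end{equation}

\emph{Lower bound.} Let $U$ attain $\gamma$. Then $1/4\le\langle f_U,\one_U\rangle^2\le\alpha(f_U)^2|\partial U|$, and $|\partial U|\le C$ by~\eqref{eq:gamma}. So $|U|\le C$ by~\eqref{eq:cap}, and~\eqref{eq:loglow} applies. Under c.o.c., $\E W_n=1/(\eps\mt)+\E H_n$, and the lower bound follows from~\eqref{eq:loglow} and~\eqref{eq:sym}. Under c.o.s.\ we argue along subsequences. If $N\eps$ stays bounded away from zero, then $1/(\eps\mt)$ is bounded and the first inequality in~\eqref{eq:loglow} suffices. If $N\eps\to0$, then by Lemma~\ref{l:basic}(iii), $\E W_n^+$ is at least $1-CN\eps$ times its c.o.c.\ value. This changes the c.o.c.\ lower bound by $o(\log N)$.

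\emph{Upper bound.} It suffices to treat c.o.c. Let $\bar W$ be the average of the $W_n$, and fix $\delta\in(0,1/4)$. We show that, for $N$ large and $\eps$ small,
\begin{equation}\label{eq:tail}
\Pp(W_n\le\bar W-t)\le C_\delta e^{-(1-3\delta)\gamma t}\qquad\text{for all $n$ and }t\ge2 .
\end{equation}
The log-concave variable $\langle f_U,W\rangle$ has mean in $[-C,C]$ by~\eqref{eq:sym}. Its standard deviation is at most $C|U|^{-c}$ by Lemma~\ref{l:var} and~\eqref{eq:cap}. Hence there is $k=k(\delta,D)$ such that
\begin{equation}\label{eq:big}
\Pp(\langle f_U,W\rangle\le-\delta t)\le C_\delta e^{-\gamma t}\qquad\text{whenever }|U|=k .
\end{equation}
Assume $N\ge2k$. At most $C^k$ connected sets of size at most $k$ contain $n$. On the event in~\eqref{eq:tail}, consider the connected component of $n$ in $\{m:W_m<\bar W-\delta t\}$. If it has at least $k$ elements, it contains a connected set $U\ni n$ of size $k$. This case is covered by~\eqref{eq:big} and a union bound.

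It remains to treat the case where the component is a given set $U$ with $|U|<k$. Let $z$ be the minimum of $W$ over the servers outside $U$ that are adjacent to $U$, and put $Y_m=z-W_m$ for $m\in U$. Then all $Y_m$ are positive and $z\ge Y_n\ge(1-\delta)t\ge1$. Condition on the coordinates outside $U$, with $z\ge1$, and on $Y>0$. Every type that meets $U$ now attains its minimum in $U$. So $Y$ has density proportional to $e^{-\Psi}$ on $(0,z]^U$, where
\[
\Psi(y)=\sum_{S\cap U\ne\emptyset}\lambda_S\max_{S\cap U}y-\sum_{m\in U}\mu_my_m=\int_0^{\max y}\Big(\rho\gamma(U_s)-\eps\sum_{m\in U_s}\mu_m\Big)ds
\]
and $U_s=\{m\in U:y_m>s\}$. For small $\eps$ we have $(1-\delta)\gamma\max y\le\Psi(y)\le Ck\max y$. The normalizing integral is therefore at least $e^{-Ck}$. The conditional probability that $Y_n\ge(1-\delta)t$ is at most
\[
e^{Ck}\int_{(1-\delta)t}^\infty ks^ke^{-(1-\delta)\gamma s}ds\le C_\delta e^{-(1-3\delta)\gamma t}.
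\]
Summing over $U$ proves~\eqref{eq:tail}.

By~\eqref{eq:tail} and a union bound, for every non-empty set $B$,
\[
\E\bar W\le\E\min_BW+\frac{\log|B|}{(1-3\delta)\gamma}+C_\delta .
\]
If $N\eps\le1$, let $B$ consist of all servers, so that $\E\min_BW=1/(\eps\mt)$. Otherwise let $B$ consist of the $\lceil1/\eps\rceil$ servers with the largest $\kappa_m$, so that $\E\min_BW\le D$ by Lemma~\ref{l:basic}. Since $\delta$ is arbitrary, \eqref{eq:sym} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:pool}]
If $N\eps\to0$, the laws of $W$ under the two mechanisms differ by $o(1)$ in total variation, by Lemma~\ref{l:basic}(iii). In addition, a service time and the at most $D$ jobs of each type in service vanish after multiplication by $N\eps$. In that case it therefore suffices to treat c.o.c.

\emph{Sufficiency.} Let $\mathcal E=\eps\mt\min_nW_n$, a unit exponential. Proposition~\ref{pr:osc} with $r=\diam G$ and~\eqref{eq:thr} give $N\eps\,\E\max_nH_n\to0$. So $\max_S|\eps\mt M_S-\mathcal E|\to0$ in probability, which proves the statement about $V_S$. There are at most $CN$ types, so Proposition~\ref{pr:rep} and Bernstein's inequality for Poisson variables give
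\[
\E\big[\max_S|Q_S-\lambda_SM_S|\ \big|\ W\big]\le C\Big(\sqrt{\max_nW_n\,\log N}+\log N\Big).
\]
After multiplication by $N\eps$ this tends to zero in probability. Since $\eps Q_S/p_S=\rho\eps\mt Q_S/\lambda_S$, we get $\max_S|\eps Q_S/p_S-\mathcal E|\to0$ in probability. This implies the other two statements.

\emph{Necessity.} Suppose first that $N\eps$ stays bounded away from zero along a subsequence. Pass to a further subsequence along which $\eps$ converges. If the limit is zero, then $V_S\to\infty$ in probability by Lemma~\ref{l:low}(i). If it is positive, then $\eps\mt\to\infty$ while $V_S$ dominates a fixed exponential variable. In both cases $\eps\mt V_S\to\infty$ in probability, a contradiction. Hence $N\eps\to0$, and we may work under c.o.c.

The variables $\eps\mt V_S$ are tight and have log-concave survival functions, so they are uniformly integrable. Thus $\eps\mt\E V_S\to1$. By~\eqref{eq:sym} and Lemma~\ref{l:basic}(iv), $N\eps\max_n\E H_n\to0$. The second inequality in~\eqref{eq:loglow} now gives $\eps N\log N\to0$.

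Next take $n$ and $m$ at distance $r=\diam G$, and let $t$ be as in Lemma~\ref{l:low}(ii). The laws of $Z=W_n-W_m$ and $Z+t$ are within distance $1/4$, so $\Pp(|Z|\ge t/2)\ge3/8$. Since $|Z|\le H_n+H_m$, we conclude that
\[
N\eps t=c_1\min\{1,\eps\sqrt N\diam G\}\to0 .\qedhere
\]
\end{proof}

\section{Outlook}\label{sec:outlook}

In dimensions one and two we have determined the order of the delay but not its leading constant. In dimension two we expect long-range fluctuations to contribute at the same order as local ones, so that the constant should no longer be $1/\gamma$.

Assumption~\ref{as:2} ensures that the mean of $W$ is flat up to a constant. Without symmetry, unequal routing proportions may accumulate along long paths. Theorem~\ref{th:cover} handles balanced pairwise constraints, but a formula for general irregular systems would have to account for this drift.

Finally, the proofs rely on the product form. The effective pool size is a purely geometric quantity, and it is natural to ask whether Theorem~\ref{th:order} also holds for Join-the-Shortest-Queue, or for the c.o.s.\ mechanism with general light-tailed job sizes.

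\appendix

\section{Proof of Theorem~\ref{th:cover}}

This proof uses neither Assumption~\ref{as:2} nor Facts~\ref{f:kls} and~\ref{f:tt}. Write $\|f\|=\max f-\min f$, and $\nabla_ef=f_i-f_j$ for an oriented edge $e=\{i,j\}$. For positive resistances $r=(r_e)$, let $\phi^r$ be the Gaussian free field with $\phi^r_1=0$ and density proportional to $\exp(-\sum_e(\nabla_e\phi)^2/(2r_e))$. Let $\phi$ be the field with unit resistances. Ding, Lee and Peres~\cite{DLP} proved that $t_{\rm cov}$ is comparable to $|E|(\E\max\phi)^2$, with absolute constants. Hence
\begin{equation}\label{eq:dlp}
N\,\E\|\phi\|\asymp\sqrt{Nt_{\rm cov}}\ge cN .
\end{equation}
We use repeatedly that the expected seminorm of a centered Gaussian vector increases with its covariance matrix. In particular, $\E\|\phi^r\|$ is increasing in $r$.

Put $\beta_e=\lambda_e/2\asymp1$. On $\R_+^N$, the identity in~\eqref{eq:split} reads $\Phi(w)=\eps\sum_n\mu_nw_n+\sum_e\beta_e|\nabla_ew|$. Let $h$ satisfy $h_1=0$ and have density proportional to $\exp(-\sum_e\beta_e|\nabla_eh|)$.

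\begin{lemma}\label{l:gff}
We have $c\,\E\|\phi\|\le\E\|h\|\le C(\E\|\phi\|+\log N)$.
\end{lemma}

\begin{proof}
\emph{Step 1: Independent resistances.} This step follows the approach of~\cite{BS,Sellke}. The identity
\[
e^{-\beta|x|}=\beta\int_0^\infty(2\pi r)^{-1/2}e^{-x^2/(2r)-\beta^2r/2}\,dr
\]
shows that $h$ is a mixture of the fields $\phi^r$. By the matrix-tree theorem, the mixing density is proportional to
\[
\prod_er_e^{-1/2}e^{-\beta_e^2r_e/2}\cdot\Big(\sum_{T}\prod_{e\in T}r_e^{-1}\Big)^{-1/2},
\]
where $T$ runs over the spanning trees. Given the other resistances, $r_e$ thus has density proportional to $(yr+y')^{-1/2}e^{-\beta_e^2r/2}$ for some $y,y'\ge0$. In the likelihood ratio order, this lies between the densities proportional to $r^{-1/2}e^{-\beta_e^2r/2}$ and to $e^{-\beta_e^2r/2}$. Sampling the edges one at a time, we can couple $r'\le r\le r''$, where $r'$ and $r''$ have independent coordinates with these two densities respectively.

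\emph{Step 2: Upper bound.} Let $\theta^n$ be the unit current from $n$ to $1$ for unit resistances, so that $f_n-f_1=\sum_e\theta^n_e\nabla_ef$ for all $f$. The vector $\nabla\phi^r$ is a product Gaussian conditioned to lie in a subspace, so its covariance is at most $\operatorname{diag}(r)$. Therefore
\[
\E\|h\|\le\E\Big\|\Big(\sum_e\theta^n_e\zeta_e\Big)_n\Big\|,
\]
where the $\zeta_e$ are independent and, given $r''$, centered normal with variances $r_e''$. These are Laplace variables with scales $1/\beta_e\le C$. Moreover, $\|\theta^n-\theta^m\|_2^2=\E(\phi_n-\phi_m)^2$ and $\|\theta^n-\theta^m\|_\infty\le1$. By Bernstein's inequality and generic chaining with two distances~\cite[Chapter~2]{Tal}, the right side is at most $C(\gamma_2+\gamma_1)$. Here $\gamma_2$ and $\gamma_1$ are Talagrand's functionals of the set $\{\theta^n\}$ for the $\ell_2$ and $\ell_\infty$ distances. The majorizing measure theorem gives $\gamma_2\le C\E\|\phi\|$. The set has $N$ points and $\ell_\infty$-diameter at most one, so $\gamma_1\le C\log N$.

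\emph{Step 3: Lower bound.} Call $e$ short if $r'_e<r_0$. Edges are short independently, each with probability at most $p$, and $p$ can be made as small as we wish by the choice of $r_0=r_0(D)>0$. Regard $\phi$ as a standard Gaussian vector in the space of functions modulo constants, with squared norm $\mathcal D(f)=\sum_e(\nabla_ef)^2$. Let $P$ be the orthogonal projection onto the functions that are constant on each cluster of short edges, taken independent of $\phi$. Lowering the resistances to $0$ on short edges and to $r_0$ on the others gives $\E\|h\|\ge\sqrt{r_0}\,\E\|P\phi\|$.

Given $f$, let $\tilde f$ take on each cluster the value of $f$ at one of its vertices. With $\mathcal C_e$ the cluster of a short edge $e$,
\[
\mathcal D(f-Pf)\le\mathcal D(f-\tilde f)\le C\sum_n(f_n-\tilde f_n)^2\le C\sum_{e\text{ short}}|\mathcal C_e|^2(\nabla_ef)^2 .
\]
Degrees are bounded, so for small $p$ a comparison with a subcritical branching process gives $\E[|\mathcal C_e|^2;\,e\text{ short}]\le Cp$. Hence $\E\mathcal D(f-Pf)\le\mathcal D(f)/2$ for small $p$, which means that $\bar P=\E P\succeq I/2$. By Jensen's inequality and $\bar P^2\succeq I/4$,
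\[
\E\|P\phi\|\ge\E\|\bar P\phi\|\ge\tfrac12\E\|\phi\| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cover}]
Let $Y=\sum_n\mu_n(h_n-\min h)$. Integrating out the common level of $W$ shows that $H$ has the law of $h-\min h$ reweighted by $e^{-\eps Y}$. By Proposition~\ref{pr:rep} and Lemma~\ref{l:basic}(i), $\E Q=\sum_S\lambda_S\E M_S=\sum_n\mu_n\E W_n-N$. With Lemma~\ref{l:basic}(iv) this gives
\[
\Gamma:=\E Q+N-\frac1\eps=\sum_n\mu_n\E H_n=\frac{\E[Ye^{-\eps Y}]}{\E e^{-\eps Y}} .
\]
Since $h$ and $-h$ have the same law, $\E Y=\mt\E\|h\|/2$. The variables $Y$ and $e^{-\eps Y}$ are negatively correlated. So $\Gamma\le\E Y\le C\Theta$ by Lemma~\ref{l:gff} and~\eqref{eq:dlp}, which proves the upper bounds.

Now let $\eps\Theta\le1$. By Borell's lemma, $\E Y^2\le\mt^2\E\|h\|^2\le C(\E Y)^2$. Jensen's inequality for the size-biased law of $Y$ gives
\[
\Gamma\ge\E Y\exp(-\eps\E Y^2/\E Y)\ge c\,\E Y\ge c\sqrt{Nt_{\rm cov}}\ge cN .
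\]
Finally, average the second bound of Lemma~\ref{l:low}(i) over all singletons. Since $\eps\le C/N$, this gives $\frac1N\sum_n\Pp(H_n\le t)\le Ce^{Ct}/N$, and hence $\Gamma\ge cN\log N-CN$. The two lower bounds together yield $\Gamma\ge c\Theta$.
\end{proof}

\end{document}
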